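\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\lra}{\leftrightarrow}

\begin{document}

\title[Non-uniqueness on products with $\ZZ$]{Non-uniqueness of percolation on products of polynomially growing trees with $\ZZ$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $p\in(0,\frac12)$ there is a tree $G$, all of whose balls have polynomial volume, such that $p_c(G\times\ZZ)=p$ and critical percolation on $G\times\ZZ$ has infinitely many infinite clusters. Non-uniqueness can also hold on a set of parameters which is dense in an interval. For $p>\frac12$ it holds for no connected $G$.
\end{abstract}

\maketitle

Let $G$ be a connected, locally finite graph, and consider bond percolation on $G\times\ZZ$. There is a simple way for uniqueness of the infinite cluster to fail. Suppose that for some vertex $o$,
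\begin{equation}\label{eq:light}
\PP\big(\text{the cluster of $(o,0)$ is infinite and meets $\{o\}\times\ZZ$ in a finite set}\big)>0.
\end{equation}
By ergodicity, infinitely many points $(o,k)$ then have this property, and each cluster accounts for only finitely many of them. So there are infinitely many infinite clusters. How small can $G$ be?

On a regular tree of large degree this happens for an interval of $p$, as Grimmett and Newman \cite{GN} discovered. If $G$ is quasi-transitive and amenable, the argument of Burton and Keane \cite{BuK} forbids it. Benjamini and Kozma \cite{BK}, prompted by a question of Sznitman, showed that the symmetry of $G$ cannot be dispensed with. They constructed a graph $G$ for which $G\times\ZZ$ has infinitely many infinite clusters at $p=p_c(\ZZ^{d+1})$, with $d$ large. Their bound for the volume of the ball of radius $r$ around the root is $\exp(C\sqrt r\log r)$, and elsewhere the graph contains arbitrarily large balls of a regular tree. They also proved uniqueness when $G$ has arbitrarily distant cutsets of bounded size, which covers linear growth. We know of no later improvement, and they raise the case of polynomial growth explicitly.

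\medskip
Throughout, $G$ has \emph{polynomial growth} if there are $C$ and $D$ such that $|B(v,r)|\le Cr^D$ for \emph{every} vertex $v$ and every $r\ge1$. In particular the degrees are bounded.
\medskip

Our main result is the following.

\begin{thm}\label{thm:main}
For every $p\in(0,\frac12)$ there is a tree $G$ of polynomial growth such that $p_c(G\times\ZZ)=p$, and $p$-percolation on $G\times\ZZ$ almost surely has infinitely many infinite clusters.
\end{thm}

These trees can be combined. Part (i) of the next theorem allows a set which is dense in an interval. Part (ii) supplies a kind of example which is noted in \cite{BK} to be missing.

\begin{thm}\label{thm:many}
(i) For every countable subset $A$ of a compact subinterval of $(0,\frac12)$ there is a tree $G$ of polynomial growth such that $G\times\ZZ$ has infinitely many infinite clusters at every $p\in A$.

(ii) There is a connected graph $G$ of polynomial growth such that $G\times\ZZ$ has no infinite cluster at $p_c$, and has infinitely many at some $p>p_c$.
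\end{thm}

The last result, which is easy and may be folklore, shows that the range of $p$ in theorem \ref{thm:main} is optimal, except possibly for the point $\frac12$.

\begin{thm}\label{thm:half}
If $G$ is infinite, connected and locally finite and $p>\frac12$, then $G\times\ZZ$ almost surely has exactly one infinite cluster.
\end{thm}

Benjamini and Kozma ask whether non-uniqueness can hold on a whole interval, first when $G$ has no nonamenable subgraph, and then when $G$ has polynomial growth. We do not settle the second question, and we expect the answer to be negative. The first has a short positive answer. In the $10$-regular tree, replace every edge between levels $n^3$ and $n^3+1$ by a path of length $n$, for each $n\ge1$. Every ray now contains arbitrarily long stretches of vertices of degree $2$, so no subgraph is nonamenable. The tree is spherically symmetric with $9^{k-o(k)}$ vertices at distance $k$ from the root, so it percolates for $p>\frac19$ (see \cite[chapter 5]{LP}). Its adjacency operator has norm at most $6$, so counting walks gives $\sum_k\PP((o,0)\lra(o,k))\le\sum_j(8p)^j$. Hence \eqref{eq:light} holds for all $p\in(\frac19,\frac18)$.

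The outer scheme of the proof of theorem \ref{thm:main} is that of \cite{BK}: stretch the edges of a tree, get existence from a branching process, and get non-uniqueness from a sum over walks, as in \cite{BS}. The new part is what replaces an edge. In \cite{BK} it is a copy of $\ZZ^d$, controlled by the lace expansion. We use a recursively built tree of length at least $2^n$. At the given $p$, its clusters go from one end to the other, and travel along $\ZZ$, on the same scale of heights, and this scale is only exponential in $n$. Its parts are long paths and chains of stars. Using stars as relays is an idea from the contact process, see Pemantle \cite{P}. The closest result there is by Bethuelsen, Baptista da Silva and Valesin \cite{BBV}, who construct bounded degree trees with a prescribed critical rate, the same for local and global survival.

\section*{Proof of theorem \ref{thm:main}}

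Fix $p\in(0,\frac12)$. Constants $c,C>0$ depend only on $p$, unless they carry the subscript $N$. Besides the Harris and BK inequalities we use two facts from \cite{G}. First, by theorems 5.4 and 11.11 there, the cluster of a point of $\ZZ^2$ reaches distance $r$ with probability at most $e^{-cr}$. Second, by theorem 2.38 there,
\begin{equation}\label{eq:power}
\PP_{p^\gamma}(E)\le\PP_p(E)^\gamma\qquad(\gamma\ge1)
\end{equation}
for every increasing event $E$ depending on finitely many edges.

For a graph $H$, we call $(v,k)\in H\times\ZZ$ a \emph{point} of \emph{height} $k$, and $v\times\ZZ$ the \emph{fibre} of $v$. Edges inside a fibre are \emph{vertical}. To \emph{join} two vertices means to add an edge between them. We need three quantities, all referring to percolation on $H\times\ZZ$.
\smallskip

1. A \emph{climb} of $[k,k']$ is an open path in $H\times[k,k']$ from height $k$ to height $k'$. Let $V(H,h)$ be the probability that there is a climb of $[0,h]$. A minimal climb uses no edge within the top or bottom row, so independence gives $V(H,jh)\le V(H,h)^j$.
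\smallskip

2. For a set $U$ of vertices, $k$ is a \emph{break} for $U$ if no open path connects $U\times(-\infty,k]$ to $U\times[k+1,\infty)$. Let $\beta(H,U)$ be the probability that $0$ is a break. By Harris,
\[
\beta_*:=\beta(\ZZ,\{0\})\ge\prod_{k\ge1}(1-e^{-ck})^k>0 .
\]
Put $\beta_0=\beta_*^2/2$. An \emph{$h$-appendage} is a finite graph $J$ with a root $w$ such that $\beta(J,\{w\})\ge\beta_0$ and $V(J,h)\le\frac12$.
\smallskip

3. If $H$ has two marked vertices, an \emph{entrance} $a$ and an \emph{exit} $b$, let
\[
\pi(H,h)=\PP\big(a\times[0,h)\lra b\times\ZZ\big).
\]
If we join a new vertex to the entrance or to the exit, and move the mark to it, then $\pi$ is multiplied by at least $p$. For the path $P_m$ of length $m$, marked at its ends, $\pi(P_m,h)$ is non-increasing in $m$ and
\begin{equation}\label{eq:path}
1-(1-p^m)^h\le\pi(P_m,h)\le he^{-cm}.
\end{equation}

The graph $G$ has two kinds of parts, \emph{cores} and \emph{spiders}. We state their properties now and prove them at the end of the section.

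\begin{lem}\label{lem:core}
There are positive integers $s,C_0,h_0$ and $\Lambda\ge2$, and finite trees $Y_0,Y_1,\dotsc$ (the cores), each with two marked vertices $y^-,y^+$, such that the following hold with $h_n=\Lambda^nh_0$ and $c_0=p^7/256$.
\begin{enumerate}
\item[(i)] In $Y_n$ the distance from $y^-$ to $y^+$ is at least $2^{n+1}$, and every ball of radius $r$ has at most $(s+1)(2r+1)^2$ vertices.
\item[(ii)] If the entrance of a graph $J$ is joined to $y^+$, then $(y^-,0)$ is connected to the fibre of the exit of $J$ with probability at least $c_0\pi(J,h_n)$.
\item[(iii)] If $Y'$ is obtained from $Y_n$ by joining the root of at most one $h_n$-appendage to each of $y^-$ and $y^+$, then $V(Y',C_0h_n)\le\frac12$.
\end{enumerate}
\end{lem}

A \emph{spider} consists of $N+1$ finite paths glued at a common end, the \emph{centre}. One path is the \emph{stem}, and the other $N$, which have equal length, are the \emph{legs}. The entrance is the free end of the stem and the exit is the free end of a leg.

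\begin{lem}\label{lem:spider}
For every $N$ there are $c_N,C_N>0$ and $m_0$ such that every spider $S$ with $N$ legs has the following properties.
\begin{enumerate}
\item[(i)] The cluster of a given point contains a point whose height differs from it by at least $k$ with probability at most $C_Ne^{-c_N\sqrt k}$.
\item[(ii)] $\beta(S,\{w\})\ge\beta_0$ for every $w$ at distance at least $m_0$ from the centre.
\item[(iii)] If the legs have length $m$ then $\pi(S,h)\le C_Nhe^{-cm}$.
\end{enumerate}
\end{lem}

Let $\delta>0$ be small, put $N=\lceil\delta^{-3/2}\rceil$, and let $n_0$ be large. We will fix $\delta$ in terms of $p,C_0,\Lambda$ only, and $n_0$ after everything else. Let $S_n$ be the spider with $N$ legs and a stem of length $m_0$, whose leg length $m_n$ is the least $m\ge m_0$ for which $\pi(S_n,h_n)\le\delta$. For $n\ge n_0$ we have $m_n>m_0$, since with fixed lengths $\pi\to1$ as $h\to\infty$. Therefore
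\begin{equation}\label{eq:tune}
p\delta\le\pi(S_n,h_n)\le\delta .
\end{equation}
By lemma \ref{lem:spider}(iii), $m_n\le C_N\log h_n$. So by parts (i) and (ii), for $n\ge n_0$ the spider $S_n$, rooted at any of its free ends, is both an $h_n$-appendage and an $h_{n+1}$-appendage.

Now start with a copy of $Y_{n_0}$ and call its vertex $y^-$ the root $o$. For $n=n_0,n_0+1,\dotsc$, join the vertex $y^+$ of each copy of $Y_n$ to the entrance of a new copy of $S_n$. Join the free end of each leg of this spider to the vertex $y^-$ of a new copy of $Y_{n+1}$. The resulting tree is $G$. Copies of $Y_n$ and $S_n$ are said to be of \emph{generation} $n$. The cores form an $N$-ary family tree, and we speak of parents, children and siblings accordingly.

\subsection*{Polynomial growth}
Let $B$ be any ball of radius $r\ge1$. By lemma \ref{lem:core}(i) it has at most $(s+1)(2r+1)^2$ vertices in each core, and it has at most $(N+1)(2r+1)$ in each spider. Suppose $B$ meets a spider of generation $n$ with $2^n>r$. Then it cannot contain both marked vertices of an adjacent core, so it meets no other spider. Otherwise it meets at most $\sum_{n\le\log_2r}N^n\le2r^{\log_2N}$ spiders. Each spider is adjacent to $N+1$ cores, so in both cases
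\begin{equation}\label{eq:growth}
|B|\le C(s,N)\,r^{2+\log_2N}.
\end{equation}

\subsection*{Existence}
We define a set of \emph{reached} cores, each with a chosen point on the fibre of its $y^-$. The first core is reached, with the point $(o,0)$. A child of a reached core $u$ is reached if the chosen point of $u$ is connected to the fibre of the child's $y^-$, using only $u$, the spider below $u$, and the joining edges at that spider. We then choose one point so connected.

Different cores use disjoint sets of edges, and the height of the chosen point does not affect the probabilities. So the numbers $Z_j$ of reached cores of generation $n_0+j$ form a branching process, whose offspring law depends on the generation. By lemma \ref{lem:core}(ii) and \eqref{eq:tune}, the mean offspring is at least
\[
N\cdot c_0\cdot p\delta\cdot p\ge c_0p^2\delta^{-1/2}\ge2
\]
if $\delta$ is small. The offspring is at most $N$, so $W_j=Z_j/\EE Z_j$ satisfies $\EE W_{j+1}^2\le\EE W_j^2+N^22^{-j}$. Hence $\PP(Z_j>0)\ge1/\EE W_j^2$ is bounded below, and the cluster of $(o,0)$ is infinite with positive probability.

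\subsection*{Non-uniqueness}
The \emph{windows} of a core $u$ of generation $n$ are the sets $\{y^-,y^+\}\times[jh_n,(j+1)h_n)$, $j\in\ZZ$. Let $u^+$ be $u$ together with the spiders joined to it. To connect two windows whose indices differ by $j\neq0$, a path must climb a given interval of length $(|j|-1)h_n$. So lemma \ref{lem:core}(iii) gives, for each window $W$ of $u$,
\begin{equation}\label{eq:inside}
\sum_{W'\text{ a window of }u}\PP\big(W\lra W'\text{ in }u^+\times\ZZ\big)\le C_1 .
\end{equation}
Here $C_1$ depends only on $C_0$, and in particular not on $\delta$ or $N$.

A \emph{passage} is an open path from one core to a different one, all of whose interior points lie over a single spider. For cores $u\ne u'$ put
\[
q(u,u')=\sup_{W}\sum_{W'}\PP(\text{there is a passage from $W$ to $W'$}),
\]
where $W$ runs over the windows of $u$ and $W'$ over those of $u'$. Put $q(u,u)=0$.

\begin{lem}\label{lem:passage}
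Let $u\neq u'$ be joined to the same copy of $S_n$. As $n\to\infty$ with $\delta$ fixed,
\[
q(u,u')\le\begin{cases}(\Lambda+2)\delta+o(1)&\text{if one is the parent of the other,}\\ o(1)&\text{if they are siblings.}\end{cases}
\]
If percolation on the same graph is performed with a fixed parameter $p'<p$, then $q(u,u')=o(1)$ in both cases.
\end{lem}

\begin{proof}[Proof of non-uniqueness given lemma \ref{lem:passage}]
Let $u_0$ be the first core and $W_0$ the window containing $(o,0)$. Take a simple open path from $W_0$ to a window of some core $u$, and follow it until it first enters a core $u_1\ne u_0$. The part after its last visit to $u_0$ is a passage. The part before that connects two windows of $u_0$ in $u_0^+\times\ZZ$. Repeating this from $u_1$, we cut the path into edge-disjoint parts of these two kinds.

Put $Q=C_1q$. Apply the BK inequality and sum over the windows, from last to first, using \eqref{eq:inside} and the definition of $q$. This gives
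\begin{equation}\label{eq:walks}
\EE\,\#\{\text{windows of $u$ connected to }W_0\}\le C_1\sum_{k\ge0}Q^k(u_0,u).
\end{equation}
Let $f(u)=N^{-n(u)/2}$, where $n(u)$ is the generation of $u$. A core has at most one parent, at most $N-1$ siblings and $N$ children, so by lemma \ref{lem:passage}
\[
\sum_{u'}Q(u,u')f(u')\le C_1\big(2(\Lambda+2)\delta\sqrt N+o(1)\big)f(u).
\]
Since $\delta\sqrt N\le2\delta^{1/4}$, we may fix $\delta$ and then $n_0$ so that $Qf\le f/2$. Then $Q^k(u_0,u_0)\le2^{-k}$, and \eqref{eq:walks} gives
\begin{equation}\label{eq:line}
\sum_{k\in\ZZ}\PP\big((o,0)\lra(o,k)\big)\le2C_1h_{n_0}<\infty .
\end{equation}
Together with existence this proves \eqref{eq:light}.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:passage}]
Write $h=h_n$ and $g=\lceil\sqrt h\rceil$. Call a passage \emph{short} if all its heights are within $g$ of its first height. By lemma \ref{lem:spider}(i), the other passages contribute to $q$ at most
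\[
\Lambda h\sum_{k\in\ZZ}C_N\exp\big(-c_N\sqrt{\max(|k|,g)}\big)=o(1).
\]
Short passages from a given window can end in at most $\Lambda+2$ windows of $u'$. By \eqref{eq:tune}, a given window of the parent is connected to a given child by a passage with probability at most $\delta$. This proves the first bound.

Let $\alpha$ be the probability that a given leg is crossed, from the fibre of the centre to the fibre of its free end, using only that leg and only heights in $[0,3g]$. A crossing need not use vertical edges over the centre, so these events are independent for different legs. Given a crossing, it extends along the stem at constant height with probability at least $p^{m_0}$. For large $n$ the interval $[0,h)$ contains at least $g/4$ disjoint translates of $[0,3g]$. Hence \eqref{eq:tune} gives $1-\delta\le(1-p^{m_0}\alpha)^{g/4}$, and so $\alpha\le C_N/g$.

A short passage from a given window lies within one of at most $Cg$ intervals of heights $[jg,(j+3)g]$. Between siblings it crosses two given legs there, which has total probability at most $Cg\alpha^2=o(1)$. Finally let $p'=p^\gamma$ with $\gamma>1$. Every passage from $u$ to $u'$ crosses a given leg, so by \eqref{eq:power} a short one exists with probability at most $Cg\alpha^\gamma=o(1)$.
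\end{proof}

\subsection*{Criticality}
Let $p'<p$, and define $Q$ using $p'$-percolation. The bound \eqref{eq:walks} remains valid. Put $f_1(u)=N^{-\min(n(u),n_1)/2}$. At cores of generation less than $n_1$ we have $Qf_1\le f_1/2$, by monotonicity and the computation above. If $n_1$ is large, the last assertion of lemma \ref{lem:passage} gives the same inequality at all other cores.

As $f_1$ is bounded below, $\sum_u\sum_kQ^k(u_0,u)<\infty$. So the cluster of $(o,0)$ almost surely meets only finitely many cores. It thus lies in the product of a finite graph with $\ZZ$, and is almost surely finite. Hence $p_c(G\times\ZZ)=p$. It remains to prove lemmas \ref{lem:core} and \ref{lem:spider}.

\subsection*{The cores}
The basic piece is a tree which holds a fibre together up to a prescribed height, and not much further. Let $R_\ell$ be the tree consisting of a path $v_1,\dotsc,v_\ell$, the \emph{spine}, with $s$ leaves attached to each $v_i$.

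\begin{lem}\label{lem:hub}
There are integers $s,K,C_2$ such that for every large $h$ there are an $\ell$ and a spine vertex $y$ of $R_\ell$ with the following properties.
\begin{enumerate}
\item[(i)] $\PP((y,0)\lra(y,k))\ge\frac14$ for $0\le k\le h$.
\item[(ii)] With probability at least $\frac15$, the points of $R_\ell\times\ZZ$ can be divided into \emph{low} and \emph{high} ones as follows. All edges between the two classes are closed. Points of height at most $0$ are low, and points of height at least $C_2h$ are high. The class changes at most $K$ times along the fibre of $y$.
\end{enumerate}
\end{lem}

We call this tree, marked at $y$, an \emph{$h$-hub}. Lemma \ref{lem:hub} is proved in the next subsection.

An \emph{$h$-link} is a finite tree $I$ with an entrance $a$ and an exit $b$ such that
\begin{equation}\label{eq:link}
\beta(I,\{a,b\})\ge\beta_0,\qquad V(I,h)\le\tfrac12,\qquad\tfrac p2\le\pi(I,h)\le\tfrac12 .
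\end{equation}
Given an $h$-link $I$, take three $h$-hubs with marked vertices $y_1,y_2,y_3$, and two copies of $I$. For $j=1,2$ join $y_j$ to the entrance of the $j$th copy, and its exit to $y_{j+1}$. Call the result $Y(I)$, and put $y^-=y_1$, $y^+=y_3$.

\begin{lem}\label{lem:Y}
There is an integer $C_0$ such that for every large $h$ and every $h$-link $I$, the tree $Y(I)$ satisfies (ii) and (iii) of lemma \ref{lem:core} with $h$ in place of $h_n$.
\end{lem}

\begin{proof}
For (ii), suppose we have arrived at $(y_j,k)$ having examined only edges that lie earlier in the chain. Examine the next piece $H$, which is a copy of $I$ or is $J$. With probability $\pi(H,h)$ it contains an open path to the fibre of its exit from a point of height $k'\in[k,k+h)$ over its entrance. Choose one such path. Independently, the hub connects $(y_j,k)$ to $(y_j,k')$ with probability at least $\frac14$, and each joining edge that we need is open with probability $p$. Multiplying gives $4^{-3}p^5(p/2)^2\pi(J,h)=c_0\pi(J,h)$.

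For (iii) put $L=C_2h$. With probability at least $5^{-3}$ all three hubs have a division as in lemma \ref{lem:hub}(ii). Condition on the hubs and fix such divisions. Let $T$ consist of $-1$, $L$, and all $k$ for which $(y_j,k)$ and $(y_j,k+1)$ are in different classes for some $j$. Then $|T|\le3K+2$. The remaining pieces, namely two links and at most two appendages, are independent of the hubs. We require the following of each of them, regarded as a separate graph.
\begin{itemize}
\item Every $k\in T$ is a break, for $\{a,b\}$ in a link and for the root in an appendage.
\item There is no climb of $[-h,0]$ and no climb of $[L,L+h]$.
\item In a link, $a\times[0,L]$ is not connected to $b\times\ZZ$.
\end{itemize}
These events are decreasing. By Harris they all occur with probability at least $\beta_0^{4(3K+2)}2^{-8}2^{-2(C_2+1)}$.

Suppose they do. Consider an open path which leaves a hub at height $k$, travels in one piece, and enters a hub at height $k'$. No break in $T$ separates $k$ from $k'$. So if it returns to the same hub, its two ends are in the same class. If it goes to a different hub then it crosses a link, and its height at the entrance of the link is outside $[0,L]$. Since $-1,L\in T$, either $k,k'<0$ or $k,k'>L$, and again the classes agree. Thus no open path connects a low point to a high point.

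On the other hand, a climb of $[-h,L+h]$ must visit a hub at a height at most $0$ and at a height at least $L$, by the second requirement. So there is no such climb. We have shown that $V(Y',L+2h)\le1-c$, and (iii) follows from $V(Y',jh')\le V(Y',h')^j$.
\end{proof}

The next lemma is the recursive step. It doubles the length of a link while multiplying its scale by a constant, and it restores the constants in \eqref{eq:link} exactly.

\begin{lem}\label{lem:double}
There is an integer $\Lambda\ge2$ such that the following holds for every large $h$ and every $h$-link $I$. One can join a path to $y^-$ and a path to $y^+$ in $Y(I)$ so that the resulting tree $I'$, marked at the free ends $a',b'$ of these paths, is a $\Lambda h$-link.
\end{lem}

\begin{proof}
For large $h$, a path of length at most $h$, rooted at an end, is an $h$-appendage. So as long as both paths have length at most $h$, lemma \ref{lem:Y} gives
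\begin{equation}\label{eq:V}
V(I',jC_0h)\le2^{-j}\qquad\text{for all }j\ge1.
\end{equation}
Fix $j$ with $2^{-j}\le\beta_0/2$, and put $\epsilon=\beta_0/(4(jC_0+1))$. Let $m$ be minimal with $\pi(P_m,h)\le\epsilon$. Then $\pi(P_m,h)\ge p\epsilon$, and $m\le C\log h$ by \eqref{eq:path}.

We claim that $\beta(I',\{a',b'\})\ge\beta_0$ whenever both paths have length in $[m,h]$. With probability at least $\beta_*^2=2\beta_0$, the height $0$ is a break for the free end in each of the two paths, regarded as separate graphs. In that case an open path from $\{a',b'\}\times(-\infty,0]$ to $\{a',b'\}\times[1,\infty)$ must begin by crossing one of the two paths. A crossing starting at a height in $[-jC_0h,0]$ exists with probability at most $2(jC_0+1)\epsilon=\beta_0/2$. If the open path starts lower, it contains a climb of $[-jC_0h,0]$, and by \eqref{eq:V} this has probability at most $\beta_0/2$. The claim follows.

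Now give both paths length $m$. By lemma \ref{lem:Y},
\[
\pi(I',h)\ge p\epsilon\cdot p\cdot c_0\cdot p\epsilon=:c_1 .
\]
Fix $j'$ with $2\cdot2^{-j'}\le c_1/2$. By \eqref{eq:V}, with probability at least $c_1/2$ the fibres of $a'$ and $b'$ are connected using only heights in $[-j'C_0h,\,h+j'C_0h]$. Disjoint translates of this interval give independent events. So there is an integer $\Lambda\ge\max(C_0,2)$, depending only on $p$, with $\pi(I',\Lambda h)>\frac12$.

Finally lengthen the path at $a'$, one edge at a time, and stop as soon as $\pi(I',\Lambda h)\le\frac12$. At that moment $\pi(I',\Lambda h)\ge p/2$. By \eqref{eq:path} the length is then at most $C\log(\Lambda h)$, which is less than $h$ for large $h$. So the claim and \eqref{eq:V} still apply, and $I'$ is a $\Lambda h$-link.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:core}]
Let $h_0$ be large and let $I_0=P_m$, where $m$ is minimal with $\pi(P_m,h_0)\le\frac12$. Then $\pi(I_0,h_0)\ge p/2$. By \eqref{eq:path}, $m\le C\log h_0$ and $m\to\infty$ as $h_0\to\infty$. Hence, for large $h_0$, we have $V(I_0,h_0)\le(m+1)e^{-ch_0}\le\frac12$, and by Harris and a union bound
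\[
\beta(I_0,\{a,b\})\ge\beta_*^2-2\sum_{k\ge1}ke^{-c\max(k,m)}\ge\beta_0 .
\]
So $I_0$ is an $h_0$-link. Lemma \ref{lem:double} now produces $h_n$-links $I_n$ for all $n$, and we put $Y_n=Y(I_n)$. Parts (ii) and (iii) are lemma \ref{lem:Y}.

By induction, the marks of $I_n$ are at distance at least $2^n$, so those of $Y_n$ are at distance at least $2^{n+1}$. Also by induction, $Y_n$ is a path with hubs attached, by their marked vertices, at distinct vertices of the path. A ball of radius $r$ contains at most $2r+1$ vertices of this path, and at most $(s+1)(2r+1)$ vertices of each hub. This gives (i).
\end{proof}

\subsection*{Hubs and spiders}

\begin{proof}[Proof of lemma \ref{lem:hub}]
We work in $R_\ell\times\ZZ$. A \emph{cut} is the set of edges between a set of points and its complement, where both sides are connected and contain points over the spine. A cut is \emph{closed} if all its edges are. We first show that large closed cuts are rare.

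Let $T_j=[js,(j+1)s]$. Call the \emph{block} $(i,j)\in\{1,\dotsc,\ell\}\times\ZZ$ \emph{good} if both of the following hold.
\begin{itemize}
\item Whenever $k,k+1\in T_j$, the points $(v_i,k)$ and $(v_i,k+1)$ are connected by an open path of length $3$ through a leaf of $v_i$.
\item For every neighbour $u$ of $v_i$ there is a $k\in T_j$ such that the edge from $(v_i,k)$ to $(u,k)$ is open.
\end{itemize}
A block fails to be good with probability at most $\eta=s(1-p^3)^s+(s+2)(1-p)^s$. Blocks are \emph{adjacent} if their $\ell^\infty$ distance is $1$. A block is \emph{suspect} if it or an adjacent block is not good. Assign to each edge the block $(i,\lfloor k/s\rfloor)$, where $k$ is the least height of its endpoints, and $i$ is the least index such that an endpoint lies over $v_i$ or over a leaf of $v_i$. Each block is assigned at most $2s(s+1)$ edges.

\emph{The blocks of a closed cut are suspect.} Suppose that an edge $e$ of the cut has a block $(i,j)$ which is not suspect. The points $(v_{i'},k)$ with $|i'-i|\le1$ and $k\in T_{j-1}\cup T_j\cup T_{j+1}$ are then connected by open paths, so they lie on one side $A$. The endpoint of $e$ outside $A$ must therefore be $(u,k)$, with $u$ a leaf of $v_i$ and $k\in T_j$. The fibre of $u$ has points of $A$ with heights in $T_{j-1}$ and in $T_{j+1}$. The component of $(u,k)$ in the complement of $A$ is trapped between them, and so contains no point over the spine. This is a contradiction.

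\emph{The blocks of a cut form a connected set.} This is Tim\'ar's argument \cite{T}. Suppose the cut is split into two nonempty parts such that no $4$-cycle meets both. Then every $4$-cycle meets the first part in an even number of edges. So does every cycle, since cycles in $R_\ell\times\ZZ$ are sums of $4$-cycles modulo $2$. But both sides of the cut are connected, so some cycle uses exactly one edge from each part, a contradiction. It remains to note that edges of a common $4$-cycle have equal or adjacent blocks.

Blocks at mutual distance at least $4$ are suspect independently, and any $n$ blocks include $n/16$ such blocks. At most $C^n$ connected sets of $n$ blocks contain a given block, where $C$ is absolute. So we can fix $s$ large enough that, for every block and all $\ell,n\ge1$,
\begin{equation}\label{eq:peierls}
\PP(\text{it belongs to a closed cut with at least $n$ blocks})\le C^n(9\eta)^{n/16}\le100^{-n}.
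\end{equation}
In particular all closed cuts are finite.

A \emph{barrier} is a closed cut with two infinite sides. It separates the two ends of $R_\ell\times\ZZ$, and every finite set of closed edges which separates the ends contains a barrier. Let $M_\ell$ be the least $M$ such that, with probability at least $\frac12$, there is a barrier with all its heights in $[0,M]$. The vertical edges between two consecutive heights form a barrier with probability $(1-p)^{(s+1)\ell}$. Every barrier crosses every fibre, so it has at least $\ell$ blocks, one of them with $i=1$. By these remarks and \eqref{eq:peierls},
\[
10^\ell\le M_\ell\le e^{C\ell}.
\]
Using \eqref{eq:peierls} again, we can fix $K$ such that for all $\ell$
\begin{equation}\label{eq:small}
\PP\big(\text{some closed cut with an edge in $R_\ell\times[0,M_\ell]$ has more than $K\ell/2$ edges}\big)\le0.01 .
\end{equation}

Let $y$ be any spine vertex, let $\ell$ be large, and let $0\le k\le M_\ell/2$. If $(y,0)$ and $(y,k)$ are not connected, a closed cut separates them. (Take for one side the component of $(y,k)$ in the complement of the cluster of $(y,0)$.) A cut which has a given point of the fibre of $y$ on a finite side crosses this fibre both above and below the point. If it has $n$ blocks, one of them is among $n$ specified blocks. So by \eqref{eq:peierls}, one of our two points is on a finite side of a closed cut with probability at most $2\sum_nn100^{-n}<0.03$. Otherwise the cut is a barrier with an edge in $y\times[0,k]$. Outside the event in \eqref{eq:small}, its heights lie in $[-K\ell,k+K\ell]$. This interval is shorter than $M_\ell$, so such a barrier exists with probability less than $\frac12$. Altogether,
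\begin{equation}\label{eq:wire}
\PP((y,0)\lra(y,k))\ge\tfrac14\qquad(0\le k\le M_\ell/2).
\end{equation}

By \eqref{eq:small}, with probability at least $0.49$ there is a barrier with heights in $[0,M_\ell]$ and at most $K\ell/2$ edges. At least half of the spine fibres contain at most $K$ of these edges. By averaging, there is a spine vertex $y=v_i$ such that
\begin{equation}\label{eq:thin}
\PP\left(\begin{array}{c}\text{there is a barrier with heights in }[0,M_\ell]\\ \text{and at most $K$ edges in the fibre of }y\end{array}\right)\ge\tfrac15 .
\end{equation}

This also shows that $M_\ell$ makes no large jumps. Obtain $R_{\ell+1}$ from $R_\ell$ by inserting a new spine vertex $v'$, with its leaves, just after $v_i$. If $i<\ell$, let the edges over $v'v_{i+1}$ take the states of the old edges over $v_iv_{i+1}$. Given a barrier as in \eqref{eq:thin}, put every new point of height $k$ on the side of $(v_i,k)$. This adds at most $(s+1)K$ edges between the two sides, all of them new and vertical. So $R_{\ell+1}\times\ZZ$ has a barrier with heights in $[0,M_\ell]$ with probability at least $\frac15(1-p)^{(s+1)K}$. Independence of disjoint intervals gives $M_{\ell+1}\le CM_\ell$.

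Given a large $h$, take the least $\ell$ with $M_\ell\ge2h$. Then $\ell$ is large and $M_\ell\le C_2h$. With $y$ as in \eqref{eq:thin}, part (i) is \eqref{eq:wire}, and the two sides of the barrier give part (ii).
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:spider}]
The graph $S\times\ZZ$ is a union of $N+1$ \emph{pages}, each a subgraph of $\ZZ^2$, which share the central fibre. For (i), let the point $x$ have height $0$ and put $r=\lceil\sqrt k\rceil$. Outside an event of probability $C_Nke^{-cr}$, no page contains an open path of diameter at least $r$ which starts at $x$ or at a central point with height in $[-k,k]$.

Suppose that this is so, and that an open path from $x$ reaches height $k$ before height $-k$ (the other case is symmetric). Cut it at its visits to the central fibre. We see that the following event $E_t$ occurs for every $t\in[r,k-r]$: some page contains an open path of diameter less than $r$ from a central point of height at most $t$ to one of height greater than $t$. By Harris, $\PP(E_t)\le1-\beta_*^{N+1}$. These events are independent for values of $t$ spaced $3r$ apart, which proves (i).

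For (ii), the height $0$ is a break for $w$ within its own page with probability at least $\beta_*$. In that case a path which violates the break starts at some $(w,-k)$ with $k\ge0$, and reaches both the central fibre and height $1$. By (i), such a path exists with probability at most
\[
\sum_{k\ge0}\min\big(e^{-cm_0},\,C_Ne^{-c_N\sqrt k}\big).
\]
For large $m_0$ this is less than $\beta_*-\beta_0$.

For (iii), cut a path from the entrance to the exit at its last central point, and apply the BK inequality. By (i) the expected number of central points in the cluster of a given point is at most $C_N$. Each of them is connected to the exit through the leg with probability at most $e^{-cm}$.
\end{proof}

\section*{Proof of theorem \ref{thm:many}}

Write $G_p$ for the tree constructed above. We first observe that if the root $o$ of $G_p$ is joined by a single edge to any other graph, then \eqref{eq:light} persists at $p$. Indeed, condition on the cluster of $(o,0)$ in $G_p\times\ZZ$ being infinite and meeting the fibre of $o$ in a finite set. Only finitely many new edges touch this cluster, and with positive probability they are all closed.

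For (i), note that the bound \eqref{eq:growth} depends only on $s$ and $N$. These, and the constants $K,C_2,C_0,\Lambda,C_1,\delta$ through which they were chosen, were determined by positive lower bounds on $p$, $1-p$, $\beta_*$ and the rate of exponential decay in $\ZZ^2$. All these bounds are uniform on a compact subinterval of $(0,\frac12)$. So there are $C,D$ such that balls of radius $r$ in $G_p$ have at most $Cr^D$ vertices for all $p\in A$.

Enumerate $A=\{p_1,p_2,\dotsc\}$ and join the root of $G_{p_j}$ to the $j$th vertex of a ray. (Trees with different critical points are combined in a similar way in \cite{HP}.) A ball of radius $r$ in the resulting tree meets at most $2r+1$ of the $G_{p_j}$, so the growth is polynomial. By the observation above, \eqref{eq:light} holds at each $p_j$.

For (ii), let $G$ be obtained by joining the root of $G_{1/4}$ to the origin of $\ZZ^d$. It has polynomial growth, and $G\times\ZZ$ has infinitely many infinite clusters at $p=\frac14$. Let $p_*=p_c(\ZZ^{d+1})$. We use three facts about large $d$. We have $p_*\to0$ as $d\to\infty$, and $p_*$-percolation on $\ZZ^{d+1}$ has no infinite cluster \cite{HS}. Further, by \cite[lemma 4]{BK}, the expected number of points of a coordinate axis in the critical cluster of the origin is at most $2$.

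Let $a<\infty$ be the sum in \eqref{eq:line} for $G_{1/4}$, and take $d$ so large that $p_*<\frac14$ and $2ap_*^2<1$. Cut paths at the edges joining the two parts. By the BK inequality, the expected number of points of the fibre of $o$ in the $p_*$-cluster of $(o,0)$ is at most $a\sum_j(2ap_*^2)^j<\infty$. So this cluster is a finite union of clusters of the two parts, and these are all finite. Thus there is no percolation at $p_*$. For $p>p_*$ there is percolation in $\ZZ^{d+1}$, so $p_*=p_c(G\times\ZZ)$. \qed

\section*{Proof of theorem \ref{thm:half}}

The idea is that an infinite cluster keeps meeting unexplored half planes, much as in Schonmann's proof of the stability of infinite clusters \cite{S}. We may assume $p<1$. For $p>\frac12$ the dual percolation on $\ZZ^2$ is subcritical. By standard duality arguments \cite[chapter 11]{G}, the half plane $\mathbb N\times\ZZ$ then has a unique infinite cluster, which contains a given boundary point with some probability $\theta>0$.

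For a ray $\gamma$ in $G$, let $\Cl_\gamma$ be the cluster of $G\times\ZZ$ which contains the infinite cluster of $\gamma\times\ZZ$. For any two rays, $\Cl_\gamma=\Cl_{\gamma'}$ almost surely. To see this, fix a path in $G$ between their first vertices. Consider the event that its copy at height $k$ is open, and that both ends of this copy lie in the infinite clusters of their half planes. It has positive probability by Harris, so by ergodicity it occurs for some $k$.

Exhaust $G$ by finite sets $F_1\subset F_2\subset\dotsb$ such that all components of $G\setminus F_i$ are infinite. For every $i$ and every $w\notin F_i$ fix a ray from $w$ in $G\setminus F_i$. Almost surely these countably many rays all give the same cluster $\Cl$.

Let $x$ be a point of $F_i\times\ZZ$, and let $\mathcal F_i$ be generated by the edges which touch $F_i\times\ZZ$. If the cluster of $x$ is infinite then almost surely it leaves $F_i\times\ZZ$. These edges then connect $x$ to some $(w,k)$ with $w\notin F_i$. The half plane over the ray from $w$ is independent of $\mathcal F_i$. Hence $\PP(x\in\Cl\mid\mathcal F_i)\ge\theta$ for all large $i$, almost surely on the event that the cluster of $x$ is infinite. By L\'evy's 0--1 law, $x\in\Cl$ almost surely on this event. So $\Cl$ is the only infinite cluster. \qed

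\end{document}
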